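\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate, tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}{Claim}

\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\renewcommand{\P}{\mathcal P}

\title{Almost partitioning 2-coloured complete hypergraphs into two
monochromatic $\ell$-cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that if $0<\ell\le k/2$ and $k-\ell$
divides~$n$, then every red-blue edge-colouring of the complete $k$-uniform
hypergraph $\K_n^{(k)}$ admits a red and a blue $\ell$-cycle that are disjoint
and leave at most $2(k-\ell)$ vertices uncovered. Bustamante and Stein obtained
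this bound for $\ell\le k/3$, and the bound $4(k-\ell)$ for $\ell\le k/2$.
It follows that three monochromatic $\ell$-cycles suffice to partition the
vertex set.
\end{abstract}

\section{Introduction}

Lehel conjectured (see~\cite{Aye79}) that however the edges of $K_n$ are
coloured red and blue, its vertices can be split between a red cycle and a blue
cycle, provided that the empty set, a vertex and an edge are accepted as cycles.
Bessy and Thomass\'e~\cite{BT10} proved this, after the case of large $n$ had
been settled in~\cite{LRS98,All08}.

The same question can be asked in the complete $k$-uniform hypergraph
$\K_n^{(k)}$. An {\em $\ell$-cycle} is a $k$-uniform hypergraph whose vertices
can be arranged around a circle so that its edges are intervals of $k$ vertices,
each sharing exactly $\ell$ vertices with the next. Our conventions for short
cycles are those used in~\cite{BS18}. Two edges with exactly $2\ell$ common
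vertices form an $\ell$-cycle (when $k=2\ell$ this is a single edge, as for
graphs). A set of $k-\ell$ vertices is a {\em degenerate} cycle of either
colour, and a cycle may be empty.

Partitions into boundedly many monochromatic $\ell$-cycles were found
in~\cite{GS14} for $\ell=1$ and in~\cite{BCFPS20} for $\ell=k-1$. For $k=3$, two
disjoint cycles of distinct colours can cover $n-o(n)$ vertices~\cite{BHS19}.
For $\ell\le k/2$, Bustamante and Stein~\cite[Theorem~1.1]{BS18} reduced the
leftover to a constant: if $k-\ell$ divides $n$, then at most $4(k-\ell)$
vertices need to stay uncovered, and at most $2(k-\ell)$ if $\ell\le k/3$.

Here we prove both parts of their theorem by one short argument, which gives
the better bound in the whole range.

\begin{thm}\label{thm:main}
Suppose that $\ell,k,n$ are positive integers, $\ell\le k/2$, and $n$ is a
multiple of $k-\ell$. Then every red-blue colouring of the edges of $\K_n^{(k)}$
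admits a red $\ell$-cycle and a blue $\ell$-cycle that are vertex-disjoint and
leave at most $2(k-\ell)$ vertices uncovered.
\end{thm}

The proof in~\cite{BS18} first passes from two paths to a path and a cycle. It
then assembles a new cycle from short chords of the old one, in five cases that
depend on its length, and needs a second construction for $\ell\le k/3$. We work
directly with a red and a blue path, and repeat a single move, which transfers
both ends of the blue path to the red side. No outside result is used, in
particular not the theorem of Bessy and Thomass\'e.

Our starting point, Lemma~\ref{lem:paths}, is the argument of Gerencs\'er and
Gy\'arf\'as~\cite{GG67}, which was already adapted to $\ell$-paths
in~\cite{BS18}. The move has relatives in work on complete bipartite graphs.
Stein~\cite[Section~4.1]{Ste23} exchanges two edges of a bicoloured cycle for two
crossing chords to obtain a path and a cycle. Benevides, Quintino and
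Talon~\cite[Section~2.1]{BQT24} peel a monochromatic path from both ends and
build cycles of the other colour from its chords.

It was conjectured in~\cite{BS18} that no vertices need to be left over. As noted
there, for $\ell=k/2$ this follows from~\cite{BT10}. It fails for
$\ell=k-1\ge2$~\cite{LP23}, and we do not settle it for $\ell<k/2$. We do obtain
an exact partition with one more cycle, where~\cite{BS18} gives four cycles for
$k/3<\ell<k/2$.

\begin{cor}
Under the assumptions of Theorem~\ref{thm:main}, the vertex set of $\K_n^{(k)}$
can be partitioned into at most three monochromatic $\ell$-cycles.
\end{cor}

The deduction is as in~\cite{BS18}. The set $W$ left over by
Theorem~\ref{thm:main} has size $0$, $k-\ell$ or $2(k-\ell)$, and only the last
case needs an argument. Put $r:=k-2\ell$. If $r=0$, then $W$ is an edge.
Otherwise, identify $2r+1$ vertices of $W$ with $\mathbb Z_{2r+1}$, and consider
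the edges $e_j:=W\setminus\{jr+1,\dots,jr+r\}$ for $j\in\mathbb Z_{2r+1}$. As
$2r+1$ is odd, some $e_j$ and $e_{j+1}$ have the same colour. They share exactly
$2\ell$ vertices, and so form an $\ell$-cycle on~$W$.

\section{Partition into two paths}\label{sec:paths}

We begin with some notation. Fix a colouring as in Theorem~\ref{thm:main}, and
let $m:=n/(k-\ell)$. Split the vertex set arbitrarily into $m$ sets of size
$\ell$, called {\em nodes}, and $m$ sets of size $k-2\ell$, called {\em labels}.
(If $k=2\ell$, the labels are $m$ formally distinct copies of the empty set.)
Nodes are written in lower case and labels in upper case. For distinct nodes
$a,b$ and a label $X$, we write $aXb$ for the edge $a\cup X\cup b$.

From now on, a {\em path} is a possibly empty sequence
$v_1X_1v_2\cdots X_{t-1}v_t$ of distinct nodes and labels. Its edges are the sets
$v_iX_iv_{i+1}$, and its {\em ends} are $v_1$ and~$v_t$. A {\em cycle} arises
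from a path with $t\ge2$ by adding an edge $v_tX_tv_1$ with a new label $X_t$. We
also admit the empty cycle, and degenerate cycles consisting of one node and one
label. A path or cycle without edges is both red and blue.

We write $|\P|$ for the number of nodes of a path or cycle $\P$. If $a$ is an end
of a path $\P$, then $\P-a$ is the path left after deleting $a$ and the label next
to it, if there is one. Paths and cycles are {\em disjoint} if they share no node
and no label.

A cycle $\C$ has as many labels as nodes, and is an $\ell$-cycle on
$|\C|(k-\ell)$ vertices. So our task is to find a red and a blue cycle that are
disjoint and have at least $m-2$ nodes in total. We first find two paths.

\begin{lem}\label{lem:paths}
There are a red path $\P$ and a blue path $\Q$ that are disjoint and satisfy
$|\P|+|\Q|=m-1$.
\end{lem}

\begin{proof}
Start with two empty paths. As long as $|\P|+|\Q|<m-1$, there are an unused node
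$w$ and two unused labels $X,Y$, and we add $w$ as follows. If one of the paths is
empty, replace it with $w$. Otherwise, let $u$ be an end of $\P$ and let $a$ be
an end of $\Q$. The two colours play the same role, so say $uXa$ is red. If $aYw$
is blue, append it to $\Q$. If it is red, replace $\Q$ with $\Q-a$ and append
$uXaYw$ to $\P$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose for a contradiction that no disjoint red and blue cycles have at least
$m-2$ nodes in total. Then
\begin{equation}\label{eq:four}
\text{every red cycle misses at least four nodes,}
\end{equation}
as otherwise we could pair it with an empty or degenerate blue cycle. In
particular, $m\ge4$. Next, let $\C$ be a red cycle and let $\Q$ be a blue path
disjoint from $\C$, with $|\Q|\ge2$ and $|\C|+|\Q|\ge m-2$. Then
\begin{equation}\label{eq:close}
\begin{gathered}
\text{every edge that joins the two ends of $\Q$,}\\
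\text{and whose label is on neither $\C$ nor $\Q$, is red,}
\end{gathered}
\end{equation}
as otherwise it would close $\Q$ to a blue cycle disjoint from $\C$.

Now consider a blue path
$$\Q=aAa'\cdots b'Bb$$
with $|\Q|\ge3$ (so $A\ne B$, but possibly $a'=b'$), and a red path $\R$ from $a$
to $b$, such that $\Q\cup\R$ is a cycle with $m-1$ nodes. This cycle misses
exactly one node $w$ and exactly one label $Z$. Call the pair $(\Q,\R)$
{\em good} if
\begin{enumerate}[(i)]
\item the edges $aZb'$ and $a'Ab$ are red; and
\item at least one of the paths $aZb$ and $aAwZb$ is red.
\end{enumerate}
Thus (i) lets us extend $\R$, and (ii) lets us close it (see
Figure~\ref{fig:move}). We will show that there is a good pair, and that its blue
path can always be shortened.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  nd/.style={circle,fill=black,inner sep=1.7pt},
  bl/.style={blue,very thick},
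  rd/.style={red,very thick,dashed}]
\node[nd,label=above:{$a$}]  (a)  at (0,1)  {};
\node[nd,label=below:{$b$}]  (b)  at (0,-1) {};
\node[nd,label=above:{$a'$}] (a1) at (3,1)  {};
\node[nd,label=below:{$b'$}] (b1) at (3,-1) {};
\draw[bl] (a) -- node[above,black] {$A$} (a1);
\draw[bl] (b) -- node[below,black] {$B$} (b1);
\draw[bl] (a1) .. controls (6,1) and (6,-1) .. (b1);
\draw[rd] (a) .. controls (-3,1) and (-3,-1) .. (b);
\draw[rd] (a) -- node[left,black] {$Z$} (b);
\draw[rd] (a) -- node[pos=0.85,above=2pt,black] {$Z$} (b1);
\draw[rd] (b) -- node[pos=0.85,below=2pt,black] {$A$} (a1);
\node at (-2.65,0) {$\R$};
\node at (5.65,0) {$\Q$};
\end{tikzpicture}
\caption{A good pair in which $aZb$ is red. Blue is drawn solid, and red is drawn
dashed.}
\label{fig:move}
\end{figure}

\begin{cla}\label{cla:start}
There is a good pair.
\end{cla}

\begin{proof}
Choose $\P$ and $\Q$ as in Lemma~\ref{lem:paths} with $|\Q|$ maximum, and let $w$
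be the node they miss. The path $\Q$ is not empty, as otherwise we could move an
end of $\P$ to it. Let $a,b$ be its ends.

First assume that $\P$ is empty. Then $|\Q|=m-1\ge3$, say
$\Q=aAa'\cdots b'Bb$, and two labels $Y,Z$ are unused. Apply~\eqref{eq:close} to
the empty cycle and each of the paths $\Q$, $\Q-b$, $\Q-a$. This shows that $aYb$,
$aZb$, $aZb'$ and $a'Ab$ are red, so $(\Q,aYb)$ is good.

So let $\P$ have ends $u,v$, possibly equal. Now three labels $X,Y,Z$ are unused.
For each $x\in\{u,v,w\}$,
\begin{equation}\label{eq:max}
\begin{gathered}
\text{no blue path avoiding the labels of $\P$}\\
\text{has as its nodes exactly $x$ and the nodes of $\Q$,}
\end{gathered}
\end{equation}
since such a path, together with $\P-u$ or $\P-v$, would contradict the
maximality of $|\Q|$. In particular, all edges from $u$, $v$ or $w$ to $a$ or $b$
with label $X$, $Y$ or $Z$ are red. This gives a red path and two red cycles,
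$$\R:=aX\P Yb,\qquad \C_a:=aX\P Ya,\qquad \C_b:=bX\P Yb.$$
As $\C_a$ misses exactly $|\Q|$ nodes, \eqref{eq:four} gives $|\Q|\ge4$. Write
$\Q=aAa'\cdots b'Bb$, and note that the cycle $\Q\cup\R$ misses only $w$ and $Z$.

Applying~\eqref{eq:close} to $\C_b$ and $\Q-b$, and to $\C_a$ and $\Q-a$, we
obtain~(i). For~(ii), suppose that $aZb$ is blue. Then $wAa$ is red, as otherwise
the path $wAaZbBb'\cdots a'$ would contradict~\eqref{eq:max}. We already know that
$wZb$ is red, so $aAwZb$ is red. Hence $(\Q,\R)$ is good.
\end{proof}

\begin{cla}\label{cla:step}
If $(\Q,\R)$ is good, then there is a good pair $(\Q',\R')$ with
$|\Q'|=|\Q|-2$.
\end{cla}

\begin{proof}
In the notation of the definition, let $\Q':=\Q-a-b$, and obtain $\R'$ from $\R$
by adding the two edges in~(i). Then $\R'$ is a red path from $a'$ to $b'$, and
$\Q'\cup\R'$ is a cycle that misses only the node $w$ and the label $B$.

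On the other hand, $\R$ and a red path from~(ii) form a red cycle $\C$. This cycle
is disjoint from $\Q'$, avoids $B$, and satisfies $|\C|+|\Q'|\ge m-1$. So
$|\Q'|\ge3$ by~\eqref{eq:four}, say $\Q'=a'A'a''\cdots b''B'b'$.
Apply~\eqref{eq:close} to $\C$ and each of the paths $\Q'-b'$, $\Q'-a'$, $\Q'$.
This shows, respectively, that the edges
$$a'Bb'',\qquad a''A'b',\qquad a'Bb'$$
are red. The first two give~(i) for $(\Q',\R')$, and the third gives~(ii).
\end{proof}

By Claim~\ref{cla:start}, we can choose a good pair with $|\Q|$ minimum. This
contradicts Claim~\ref{cla:step}, and Theorem~\ref{thm:main} is proved.

\end{document}
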